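# A short proof of the Pardo–Wehrung theorem on semilattices of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pardo and Wehrung characterized the direct limits of finite direct sums of cyclic groups with a zero adjoined. We prove their theorem by one elimination over the subsets of a finite generating set. The proof uses no lattice theory and treats torsion and torsion-free groups together. The only structure theorem it needs is that a finitely generated abelian group is a direct sum of cyclic groups.

## 1. Introduction

All monoids are commutative, and $x\le y$ means that $x+z=y$ for some $z$. A monoid $M$ is

- *conical* if $x+y=0$ implies $x=y=0$;
- *regular* if $2x\le x$ for all $x$;
- a *refinement monoid* if $a_1+a_2=b_1+b_2$ implies $a_i=c_{i1}+c_{i2}$ and $b_j=c_{1j}+c_{2j}$ for some elements $c_{ij}$.

A regular monoid is the disjoint union of the groups $M_e=\{x: e\le x\le e\}$, where $e$ runs over the idempotents ($2e=e$). A *subgroup of $M$* means a subgroup of some $M_e$. A subgroup $P$ of an abelian group $A$ is *pure* if $P\cap mA=mP$ for all $m\ge1$. We consider two conditions on the maps $M_e\to M_f$, $x\mapsto x+f$, for idempotents $e\le f$:

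- **(emb)** each of these maps is injective;
- **(pur)** each of these maps has pure image.

For an abelian group $K$, let $K^\bot=K\sqcup\{\bot\}$, where $\bot$ is a new identity element. A *block* is a monoid $C^\bot$ with $C=\mathbb Z$ or $C=\mathbb Z/m\mathbb Z$, $m\ge1$.

**Theorem** (Pardo–Wehrung [PW, Theorem 6.6]). *A monoid is a direct limit of finite direct sums of blocks if and only if it is a regular conical refinement monoid satisfying (emb) and (pur). If it is countable, the direct system can be taken to be a sequence.*

### Earlier results

The case where every element is idempotent is due to Bulman-Fleming and McDowell [BM]; see also [GW]. Goodearl, Pardo and Wehrung [GPW] proved the case where all the groups $M_e$ are torsion. The only proof of the full theorem that I know of is the one in [PW]. It has four stages.

1. A nested induction produces finitely generated subgroups that distribute over a given finite distributive lattice of subgroups [PW, §4].
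2. This yields a "pure approximation theorem". The torsion part is treated by Kulikov's theorem, the torsion-free quotient is treated separately, and the two are reassembled [PW, §5].
3. An approximation in the ideal lattice of the idempotents, with the structure theory of [GPW, §3], shows that $M$ is a directed union of finitely generated submonoids that again satisfy all the hypotheses [PW, Lemma 6.5].
4. The finitely generated case and closure under retracts and direct limits finish the proof [PW, Lemmas 6.3–6.4], [GPW, §§4–5].

### What is new

We replace these stages by a direct proof of the following statement.

**Proposition.** *Let $M$ be a regular conical refinement monoid with (emb) and (pur), and let $N$ be the submonoid generated by $x_1,\dots,x_n$. Then the inclusion $N\to M$ factors as*
$$N\xrightarrow{\ \alpha\ }B\xrightarrow{\ \beta\ }M,$$
*where $B$ is a direct sum of at most $n2^{n-1}$ blocks $C^\bot$, each $C$ being a cyclic subgroup of $M$.*

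We cut each $x_i$ into pieces indexed by the sets $S\ni i$, as in a Venn diagram. Any part of the $S$-piece that lies below a further generator $x_j$ is moved to the piece indexed by $S\cup\{j\}$. What remains lies in independent groups, and these give $B$. No submonoid with refinement has to be constructed.

This elimination and the resulting bound are the new contributions. The supporting ideas are known. Lemma 1 is essentially the easy direction of [GPW, Theorems 3.2–3.3], and Lemma 2 is the classical lifting argument for pure subgroups [F, §28]. The passage from factorizations to direct limits is standard; compare [GPW, Lemma 4.1] and [AG, §2]. All of these are proved below.

Sections 2–4 contain the entire proof of the Theorem. Section 5 recovers the other principal results of [PW].

## 2. Splitting modulo an ideal

In Sections 2 and 3, $M$ is a regular conical refinement monoid with (emb) and (pur).

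We first recall some elementary facts. If $u$ is idempotent, then $u\le x$ implies $x+u=x$, and $x\le u$ implies $x+u\in M_u$. Given $x$, choose $y$ with $2x+y=x$. Then $e(x)=x+y$ is the unique idempotent with $x\in M_{e(x)}$, and $y+e(x)$ is the inverse of $x$ in that group.

An *ideal* is a submonoid $I$ such that $x\le y\in I$ implies $x\in I$. By regularity, ${\downarrow}x=\{y:y\le x\}$ is an ideal. Every finite subset of an ideal $I$ lies below an idempotent of $I$, namely $e(s)$, where $s$ is the sum of its elements.

Let $\gamma\colon M\to G$ be the canonical map to the Grothendieck group. Thus $\gamma(x)=\gamma(y)$ if and only if $x+z=y+z$ for some $z$. In that case $x+f=y+f$ for every idempotent $f\ge z$. The map $\gamma$ kills idempotents, so $\gamma(I)$ is a subgroup of $G$ for every ideal $I$. In particular, $\gamma(M)=G$.

**Lemma 1.** *Let $I$ and $J$ be ideals.*

*(a) $\gamma$ is injective on each $M_e$.*

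*(b) $\gamma(I)$ is pure in $G$.*

*(c) $\gamma(I)\cap\gamma(J)=\gamma(I\cap J)$.*

*Proof.* (a) If $x,y\in M_e$ and $\gamma(x)=\gamma(y)$, then $x+f=y+f$ for some idempotent $f\ge e$. Apply (emb).

(b) Suppose $\gamma(x)=m\gamma(y)$ with $x\in I$ and $m\ge1$. For a large idempotent $f\ge x,y$ we have $x+f=m(y+f)$. By (pur), $x+f=m(z+f)$ for some $z\in M_{e(x)}\subseteq I$. Hence $\gamma(x)=m\gamma(z)$.

(c) Suppose $\gamma(x)=\gamma(y)$ with $x\in I$ and $y\in J$. By (a), applied in $M_{e(x)+e(y)}$, we have $x+e(y)=y+e(x)$. Refine this equation:
$$x=a+b,\qquad e(y)=c+d,\qquad y=a+c,\qquad e(x)=b+d.$$
Then $a,d\in I\cap J$, and $\gamma(x)=\gamma(a)-\gamma(d)\in\gamma(I\cap J)$. The reverse inclusion is clear. ∎

**Lemma 2.** *Let $P$ be a pure subgroup of an abelian group $A$, and let $g_1,\dots,g_s\in A$. There is a subgroup $H$ of $A$, generated by $s$ elements, with $H\cap P=0$ and $g_1,\dots,g_s\in H+P$.*

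*Proof.* The cosets $g_i+P$ generate a subgroup of $A/P$ of the form $\bigoplus_{t=1}^s\langle a_t+P\rangle$, where trivial summands are allowed. If $a_t+P$ has finite order $m$, purity gives $p\in P$ with $ma_t=mp$, and we replace $a_t$ by $a_t-p$. Now every $a_t$ has the same order as its coset.

Put $H=\langle a_1,\dots,a_s\rangle$. If $\sum m_ta_t\in P$, then each $m_ta_t$ lies in $P$ and is therefore $0$. ∎

**Lemma 3.** *Let $I,J$ be ideals and $y_1,\dots,y_s\in I$. There is a subgroup $K\subseteq I$ of $M$, generated by $s$ elements and with identity $u$, such that $\gamma(K)\cap\gamma(J)=0$ and*
$$y_i+u=k_i+z_i\qquad\text{for some } k_i\in K,\ z_i\in I\cap J.$$

*Proof.* By Lemma 1(b), we may apply Lemma 2 to $A=\gamma(I)$, $P=\gamma(I\cap J)$ and $g_i=\gamma(y_i)$. We get a subgroup $H\subseteq\gamma(I)$ and equations $\gamma(y_i)=h_i+\gamma(z_i)$ with $h_i\in H$ and $z_i\in I\cap J$. By Lemma 1(c), $H\cap\gamma(J)=H\cap P=0$.

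Choose an idempotent $u\in I$ above all the $y_i$ and $z_i$, and above a preimage in $I$ of each generator of $H$. Then $H\subseteq\gamma(M_u)$. By Lemma 1(a), $\gamma$ maps some subgroup $K$ of $M_u$ isomorphically onto $H$. Let $k_i\in K$ correspond to $h_i$. The elements $y_i+u$ and $k_i+z_i$ lie in $M_u$ and have the same image in $G$, so they are equal. ∎

## 3. Proof of the Proposition

For each nonempty $S\subseteq\{1,\dots,n\}$, define the ideals
$$I_S=\bigcap_{i\in S}{\downarrow}x_i,\qquad J_S={\downarrow}\sum_{j\notin S}x_j .$$
Call $S$ *essential* if $I_S\not\subseteq J_S$.

By refinement, each element of $J_S$ is a sum $\sum_{j\notin S}w_j$ with $w_j\le x_j$. For $S=\{1,\dots,n\}$ this says that $J_S=\{0\}$, which is conicality. Hence
$$I_S\cap J_S\subseteq\sum_{j\notin S}I_{S\cup\{j\}}.\tag{1}$$

**Step 1: elimination.** We maintain decompositions
$$x_i=\sum_{S\ni i}x_{i,S},\qquad x_{i,S}\in I_S.\tag{2}$$
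Initially $x_{i,\{i\}}=x_i$ and all other terms are $0$. Visit each $S$ once, in order of nondecreasing size, and choose elements $k_i,z_i$ for $i\in S$ as follows.

- If $S$ is not essential, put $k_i=0$ and $z_i=x_{i,S}$.
- If $S$ is essential, apply Lemma 3 to $I_S$, $J_S$ and the elements $x_{i,S}$, $i\in S$. This gives a group $K_S\subseteq I_S$ with identity $u$, and equations $x_{i,S}+u=k_i+z_i$. Since $u\in I_S$, we have $x_i+u=x_i$.

In both cases $z_i\in I_S\cap J_S$, and (2) stays true with $k_i+z_i$ in place of $x_{i,S}$. Keep $k_i$ as the new $x_{i,S}$. Split $z_i$ according to (1), and add its pieces to the corresponding terms $x_{i,S\cup\{j\}}$. This preserves (2) and changes no term indexed by a set visited earlier.

At the end, $x_{i,S}=0$ for inessential $S$, while for essential $S$ we have
$$x_{i,S}\in K_S\subseteq I_S,\qquad \gamma(K_S)\cap\gamma(J_S)=0.$$
From now on, $S$ and $T$ range over the essential sets.

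**Step 2: the sum of the groups $\gamma(K_S)$ is direct.** Suppose that $\sum_T g_T=0$ with $g_T\in\gamma(K_T)$ not all zero. Choose $S$ minimal under inclusion with $g_S\neq0$. Every other $T$ with $g_T\ne0$ contains some $j\notin S$, so $K_T\subseteq{\downarrow}x_j\subseteq J_S$. Hence $g_S\in\gamma(K_S)\cap\gamma(J_S)=0$, a contradiction.

**Step 3: the factorization.** Let $B=\bigoplus_S K_S^\bot$. Let $\beta\colon B\to M$ be the homomorphism that adds the coordinates, reading $\bot$ as $0$. Define $b_i\in B$ to have $S$-coordinate $x_{i,S}$ if $i\in S$, and $\bot$ otherwise. By (2), $\beta(b_i)=x_i$.

We claim that $\beta$ is injective on the submonoid $N'$ generated by $b_1,\dots,b_n$. Let $b=\sum m_ib_i$ with $m_i\ge0$, and put $x=\beta(b)=\sum m_ix_i$. The coordinates $b_S$ of $b$ satisfy
$$b_S\ne\bot\iff I_S\subseteq{\downarrow}x.\tag{3}$$
Indeed, if $b_S\neq\bot$, then $m_i>0$ for some $i\in S$, so $I_S\subseteq{\downarrow}x_i\subseteq{\downarrow}x$. If $b_S=\bot$, then $m_i=0$ for all $i\in S$, so ${\downarrow}x\subseteq J_S$, and $J_S$ does not contain $I_S$.

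Thus $x$ determines which coordinates of $b$ equal $\bot$. By Step 2, the equation $\gamma(x)=\sum_{b_S\neq\bot}\gamma(b_S)$ determines each remaining $\gamma(b_S)$, and by Lemma 1(a) this determines $b_S$. The claim follows.

So $\beta$ maps $N'$ isomorphically onto $N$, and the inverse is a homomorphism $\alpha\colon N\to B$ such that $\beta\alpha$ is the inclusion.

Finally, write $K_S=C_1\oplus\dots\oplus C_{|S|}$ with each $C_t$ cyclic, possibly trivial. The identity of $K_S^\bot$ factors as
$$K_S^\bot\longrightarrow\bigoplus_t C_t^\bot\longrightarrow K_S^\bot .$$
The first map takes components and sends $\bot$ to $(\bot,\dots,\bot)$, and the second adds the coordinates. We may therefore replace each summand $K_S^\bot$ of $B$ by $|S|$ blocks. The total number of blocks is $\sum_S|S|\le n2^{n-1}$. ∎

## 4. Proof of the Theorem

**Sufficiency.** For each finitely generated submonoid $N$ of $M$, choose $B_N,\alpha_N,\beta_N$ as in the Proposition. Then $\beta_N(B_N)$ is finitely generated and contains $N$. Hence the rule
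$$(N,k)<(L,l)\iff \beta_N(B_N)\subseteq L\ \text{ and }\ k<l$$
defines a strict partial order on the pairs $(N,k)$ with $k\in\mathbb N$, and any two pairs have a strict upper bound.

Attach $B_N$ to $(N,k)$. For $(N,k)<(L,l)$, take $\alpha_L\beta_N\colon B_N\to B_L$ as the transition map. Since $\beta_L\alpha_L\beta_N=\beta_N$, these maps form a direct system, and the maps $\beta_N$ induce a homomorphism from its limit to $M$. This homomorphism is surjective because $N\subseteq\beta_N(B_N)$. It is injective because $\beta_N(b)=\beta_N(b')$ implies $\alpha_L\beta_N(b)=\alpha_L\beta_N(b')$.

If $M=\{y_1,y_2,\dots\}$ is countable, choose finitely generated submonoids $N_1,N_2,\dots$ with $N_{k+1}\supseteq\beta_{N_k}(B_{N_k})\cup\{y_k\}$. The same argument applies to the sequence of pairs $(N_k,k)$.

**Necessity** (as in [GPW, Proposition 3.1]). A block $C^\bot$ is regular and conical. Its only nonidentity map $M_e\to M_f$ is the embedding of the trivial group in $C$, so (emb) and (pur) hold. An equation $a_1+a_2=b_1+b_2$ has an obvious refinement if one of its terms is $\bot$. Otherwise take
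$$c_{11}=a_1,\qquad c_{12}=\bot,\qquad c_{21}=b_1-a_1,\qquad c_{22}=b_2.$$

Each of the five properties consists of assertions of the form "every solution of one finite system of equations extends to a solution of another". Here $x\in M_e$ is expressed by the equations $2e=e$, $x+e=x$, $x+x'=e$. Such assertions pass to finite direct sums coordinatewise. They pass to direct limits because a solution of a finite system lifts to some stage. ∎

## 5. The other results of Pardo and Wehrung

Nothing in this section is needed for the Theorem.

### Torsion and order-units

Our blocks come from subgroups of $M$. If all the groups $M_e$ are torsion, the blocks are finite, and we recover the main theorem of [GPW].

Suppose that $u$ is an order-unit of $M$, so that ${\downarrow}u=M$. In Section 4, use only submonoids $N$ containing $u$. By (3), no coordinate of $\alpha_N(u)$ is $\bot$, so $\alpha_N(u)$ is an order-unit of $B_N$. The transition maps preserve these order-units. This gives [PW, Corollary 6.7].

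### Cuntz limits

Let $V(A)$ denote the Murray–von Neumann monoid of a C\*-algebra $A$. A *special Cuntz limit* is the inductive limit of a sequence of finite direct sums of Cuntz algebras $\mathcal O_n$, $2\le n\le\infty$. For an *extended Cuntz limit*, the summands are instead full matrix algebras over $\mathcal O_n$ ($n<\infty$) or over nonzero corners of $\mathcal O_\infty$.

**Corollary** [PW, Theorems 7.6 and 8.4]. *A monoid $M$ is isomorphic to $V(A)$ for a special (equivalently, an extended) Cuntz limit $A$ if and only if it is a countable regular conical refinement monoid with (emb) and (pur). If such an $M$ has an order-unit $u$, then $(M,u)\cong(V(A),[1_A])$ for a unital extended Cuntz limit $A$.*

We use the following standard facts; see [B] for the functor $V$.

- $V$ preserves finite direct sums and inductive limits, and is unchanged by passing to matrix algebras.
- For a projection $p$, the monoid $V(pAp)$ is the ideal of $V(A)$ generated by $[p]$.
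- If $[p]=a+b$, then $p$ is a sum of orthogonal projections with classes $a$ and $b$.
- By [C], $V(\mathcal O_n)\cong(\mathbb Z/(n-1)\mathbb Z)^\bot$ for $n<\infty$ and $V(\mathcal O_\infty)\cong\mathbb Z^\bot$, with $[1]\mapsto1$.

*Proof.* Necessity follows from these facts and the Theorem. For sufficiency, the Theorem gives $M\cong\varinjlim V(A_k)$ for a sequence of finite direct sums $A_k$ of Cuntz algebras. We lift each connecting map $h\colon V(A_k)\to V(A_{k+1})$ to a \*-homomorphism, following [PW, §7].

Since $h[1]\le[1]$, we can represent the $h$-images of the unit classes of the summands of $A_k$ by orthogonal projections in $A_{k+1}$. Fix a summand $\mathcal O_n$, with generators $s_i$ and corresponding projection $q$. Put $d_r=h[1-\sum_{i\le r}s_is_i^*]$, so that $d_0=[q]$ and $d_{r-1}=[q]+d_r$.

Successively split off orthogonal projections $q_i\le q$, each equivalent to $q$, with $[q-\sum_{i\le r}q_i]=d_r$. If $n<\infty$, then $d_n=0$, so $\sum q_i=q$. Partial isometries from $q$ to the $q_i$ satisfy the Cuntz relations, and so define a homomorphism $\mathcal O_n\to qA_{k+1}q$. It agrees with $h$ on the classes $[1-\sum_{i\le r}s_is_i^*]$, $r\geq 0$, which generate $V(\mathcal O_n)$. The sum of these homomorphisms lifts $h$. Hence $A=\varinjlim A_k$ satisfies $V(A)\cong M$.

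For the unital statement we pass to a corner, as in the introduction of [GPW]. After discarding initial terms, represent $u$ by a projection $p_1\in A_1$. Let $p_k\in A_k$ and $p\in A$ be its images. Then $pAp=\varinjlim p_kA_kp_k$ and $(V(pAp),[p])\cong(M,u)$. For $n<\infty$, a nonzero projection of $\mathcal O_n$ has class $m[1]$ for some $m\ge1$, so its corner is isomorphic to $\mathrm M_m(\mathcal O_n)$. Thus $pAp$ is an extended Cuntz limit. ∎

### Pure approximation

We bypassed the result that [PW] calls the hard core of the proof. It too follows from Lemma 2 by elimination.

**Pure approximation theorem** [PW, Theorem 5.4]. *Let $u\mapsto A_u$ be a lattice homomorphism from a finite distributive lattice $D$ to the subgroup lattice of an abelian group $A$, with $A_u$ pure in $A_v$ whenever $u\le v$. Let $H$ be a finitely generated subgroup of $A$. Then there is a lattice homomorphism $u\mapsto A'_u$ with finitely generated values such that $H\cap A_u\subseteq A'_u\subseteq A_u$, and $A'_u$ is a direct summand of $A'_v$ whenever $u\le v$.*

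*Proof.* List $p_0=0$ and the join-irreducible elements $p_1,\dots,p_m$ of $D$ so that smaller elements come first. Put $v_k=p_0\vee\dots\vee p_k$, $F_k=A_{v_k}$ and $F_{-1}=0$. Then $F_k=A_{p_k}+F_{k-1}$, and $A_{p_k}\cap F_{k-1}$ is pure in $A_{p_k}$.

Let $Y_m$ be a finite generating set of $H\cap F_m=H\cap A_1$. For $k=m,\dots,0$, write each element of the finite set $Y_k\subseteq F_k$ as a sum of an element of $A_{p_k}$ and an element of $F_{k-1}$, and apply Lemma 2 to the first summands. We obtain a finitely generated $K_k\subseteq A_{p_k}$ and a finite set $Y_{k-1}\subseteq F_{k-1}$ with
$$K_k\cap F_{k-1}=0,\qquad Y_k\subseteq K_k+Y_{k-1}.$$
The sum $K=\sum K_k$ is therefore direct and contains $H\cap A_1$.

Put $A'_u=\bigoplus_{p_k\le u}K_k\subseteq A_u$. This defines a lattice homomorphism, because $u\mapsto\{k:p_k\le u\}$ takes meets to intersections and joins to unions. The inclusions $A'_u\subseteq A'_v$ clearly split.

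It remains to show that $K\cap A_u\subseteq A'_u$. If this fails, some nonzero $g\in K\cap A_u$ has nonzero components only at indices $k$ with $p_k\not\le u$. Let $k$ be the largest index at which $g$ has a nonzero component. Since $u\wedge p_k<p_k$, the element $u\wedge p_k$ is a join of earlier $p_j$, so $u\wedge v_k\le v_{k-1}$. Hence $g\in A_u\cap F_k\subseteq F_{k-1}$. The $k$-th component of $g$ then lies in $K_k\cap F_{k-1}=0$, a contradiction. ∎
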